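\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptions}{The Assumptions}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
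\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Orb}{\mathfrak{P}}
\newcommand{\vs}{\varsigma}
\newcommand{\jb}{\langle b\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Error terms for expanding Thurston maps]{Error terms in prime orbit theorems\\ for expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the primitive periodic orbits of an expanding Thurston map $f$ whose length is at most $T$. Lengths are given by an eventually positive H\"older potential that is not cohomologous to a constant. We prove that the count equals a logarithmic integral up to a relative error $O(T^{-\delta})$, for $f$ itself and with no further hypothesis. For every $f$ this form of the error is optimal, even among Lipschitz potentials. The relative error is exponentially small under the strong non-integrability condition of Li and Zheng, again without passing to an iterate. It is also exponentially small for all such potentials of class $C^1$ when $f$ is rational, which was known only for high iterates of Latt\`es maps.
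\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Sullivan's dictionary between Kleinian groups and rational maps, closed geodesics correspond to periodic orbits. The prime geodesic theorem thus suggests that periodic orbits, ordered by a suitable length, are counted by a logarithmic integral. For hyperbolic maps and lengths given by multipliers, such Prime Orbit Theorems with exponential error bounds are due to F.~Naud \cite{Na05} and H.~Oh, D.~Winter \cite{OW17}.

Uniform expansion is lost once the Julia set contains a critical point. Basic examples are the postcritically-finite rational maps without periodic critical points. Their topological models are the \emph{expanding Thurston maps}, whose theory was developed by M.~Bonk, D.~Meyer \cite{BM17} and P.~Ha\"issinsky, K.~M.~Pilgrim \cite{HP09}. These are branched coverings of the sphere $S^2$ that need not be smooth. Regularity of functions is measured in the associated \emph{visual metrics}.

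Let $f$ be such a map, and let $\Orb(f)$ be its set of primitive periodic orbits. For $\phi\colon S^2\to\R$ put
\[
 l(\tau)\coloneqq\sum_{x\in\tau}\phi(x),\qquad
 \pi_{f,\phi}(T)\coloneqq\card\{\tau\in\Orb(f): l(\tau)\leq T\}.
\]
If $\phi$ is H\"older continuous and eventually positive, there is a unique $s_0>0$ at which the topological pressure $P(f,-s_0\phi)$ vanishes. The expected main term is $\Li(e^{s_0T})$, where $\Li(y)\coloneqq\int_2^y\mathrm{d}u/\log u$.

Z.~Li and T.~Zheng studied this problem for the iterates $F=f^n$, with $\Phi=\sum_{j<n}\phi\circ f^j$ and $n$ beyond a threshold $N_f$. They proved that $\pi_{F,\Phi}(T)\sim\Li(e^{s_0T})$ exactly when $\phi$ is not cohomologous to a constant \cite{LZ24a}. They obtained an exponential error bound under a \emph{strong non-integrability condition} \cite[Theorem~C]{LZ24b}, which they showed to be generic \cite{LZ24c}. For Latt\`es maps and $C^1$ potentials they proved that this condition holds unless $\phi$ is cohomologous to a constant \cite[Theorem~A and Section~8]{LZ24b}. They did not expect the resulting characterization to extend beyond Latt\`es maps. The recent local limit theorem of Z.~Li and X.~Shi \cite{LS25} also requires both an iterate and strong non-integrability.

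The statement one would hope for is an exponential error bound for $f$ itself and for every H\"older potential not cohomologous to a constant. We prove it for smooth potentials and all rational expanding Thurston maps. We show that for H\"older potentials it fails for every $f$, and we determine the form of the error term that holds instead. We begin with rational maps.

\begin{thmx}[Rational maps and smooth potentials]\label{thmRational}
Let $f\colon\widehat\C\to\widehat\C$ be a postcritically-finite rational map of degree at least $2$ without periodic critical points. Let $\phi\colon\widehat\C\to\R$ be eventually positive and continuously differentiable. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\phi$ is not cohomologous to a constant.
\item[(ii)] $\pi_{f,\phi}(T)\sim\Li(e^{s_0T})$ as $T\to+\infty$.
\item[(iii)] $\pi_{f,\phi}(T)=\Li(e^{s_0T})+O\bigl(e^{(s_0-\delta)T}\bigr)$ for some $\delta\in(0,s_0)$.
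\end{enumerate}
The equivalence remains true if $\phi$ is only Lipschitz in the chordal metric and continuously differentiable outside a closed set of zero area.
\end{thmx}

For general maps we introduce a condition called \emph{uniform non-integrability} (Definition~\ref{defUNI}). It covers both the strongly non-integrable potentials and the potentials in Theorem~\ref{thmRational}~(i).

\begin{thmx}[Prime Orbit Theorems for expanding Thurston maps]\label{thmMain}
Let $f$ be an expanding Thurston map, $d$ a visual metric for $f$, and $\alpha\in(0,1]$. Let $\phi\in C^{0,\alpha}(S^2,d)$ be real-valued and eventually positive.
\begin{enumerate}
\item[(i)] We have $\pi_{f,\phi}(T)\sim\Li(e^{s_0T})$ if and only if $\phi$ is not cohomologous to a constant. In that case there exists $\delta>0$ such that
\[
 \pi_{f,\phi}(T)=\Li(e^{s_0T})+O\bigl(e^{s_0T}\,T^{-1-\delta}\bigr).
\]
\item[(ii)] If $\phi$ satisfies the $\alpha$-strong non-integrability condition, or more generally is uniformly non-integrable, then there exists $\delta\in(0,s_0)$ such that
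\[
 \pi_{f,\phi}(T)=\Li(e^{s_0T})+O\bigl(e^{(s_0-\delta)T}\bigr).
\]
\end{enumerate}
\end{thmx}

In particular, the threshold $N_f$ can be taken to be $1$. The next theorem shows the limits of these results.

\begin{thmx}[Optimality]\label{thmSharp}
Let $f$ be an expanding Thurston map. Let $\varrho$ be a visual metric for $f$ or, if $f$ is rational, the chordal metric. For each $\delta>0$ there exists a positive $\varrho$-Lipschitz function $\phi$, not cohomologous to a constant and locally constant on an open dense set, such that
\[
 \limsup_{T\to+\infty}\ T^{1+\delta}e^{-s_0T}\,\bigl|\pi_{f,\phi}(T)-\Li(e^{s_0T})\bigr|=+\infty .
\]
The same holds with $\bigl(f^q,\sum_{j<q}\phi\circ f^j\bigr)$ in place of $(f,\phi)$, for every $q\in\N$.
\end{thmx}

Thus, for each $f$, the exponent $\delta$ in Theorem~\ref{thmMain}~(i) cannot be chosen independently of $\phi$. Non-integrability cannot be dropped from Theorem~\ref{thmMain}~(ii), nor from \cite[Theorem~C~(ii)]{LZ24b}. In Theorem~\ref{thmRational}, ``of zero area'' cannot be replaced by ``with empty interior''. We do not characterize the H\"older potentials that have an exponential error bound: uniform non-integrability is only shown to be sufficient.

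The counting results come from the zeta function of $f$,
\[
 \zeta(s)\coloneqq\exp\sum_{n=1}^{+\infty}\frac{\cZ_n(s)}{n},\qquad
 \cZ_n(s)\coloneqq\sum_{x=f^n(x)}e^{-sS_n\phi(x)},
\]
where $S_n\phi\coloneqq\sum_{j<n}\phi\circ f^j$ and each fixed point is counted once.

\begin{thmx}[Holomorphic extension of the zeta function]\label{thmZeta}
Let $f$ and $\phi$ be as in Theorem~\ref{thmMain}, with $\phi$ not cohomologous to a constant. Then $\zeta$ converges for $\Re(s)>s_0$. There exist $\gamma\geq0$, $\epsilon\in(0,s_0/2)$, and $C>0$ such that $\zeta$ extends to a holomorphic function without zeros near
\[
 \Omega\coloneqq\{a+\I b: a\geq s_0-\epsilon(1+\abs b)^{-\gamma}\},
\]
apart from a simple pole at $s_0$, and
\[
 \Bigl|\frac{\zeta'(s)}{\zeta(s)}+\frac1{s-s_0}\Bigr|\leq C(1+\abs b)^{1+2\gamma}
 \qquad\text{for } s=a+\I b\in\Omega,\ a\leq2s_0 .
\]
If $\phi$ is uniformly non-integrable, one can take $\gamma=0$.
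\end{thmx}

The iterate is needed in \cite{LZ24a,LZ24b} because $f$ may have no invariant Jordan curve through its postcritical points. We use a curve that is invariant under an iterate $f^N$, together with the split Ruelle operators of \cite{LZ24b} for $f^N$. To reach $\cZ_n$ for every $n$, we discard the periodic points near the curve, whose total weight is exponentially small. We then absorb the residue of $n$ modulo $N$ into the functions on which the operator acts. The matching of periodic points with preimages goes back to D.~Ruelle \cite{Ru90}, and the passage from zeta functions to error terms follows M.~Pollicott and R.~Sharp \cite{PS98,PS01}.

Theorem~\ref{thmMain}~(i) exploits the connectedness of tiles. It is modeled on D.~Dolgopyat's work on rapid mixing \cite{Do98b} and on the polynomial error term for Anosov flows in \cite{PS01}. The exponential bounds use Dolgopyat's cancellation mechanism \cite{Do98a}. We measure a tile by the oscillation of the potential on its preimages instead of by its visual diameter, and this is what removes the restriction to Latt\`es maps. Our local norms are borrowed from \cite{Na05} and from S.~Dyatlov and L.~Jin \cite{DJ18}. Adapted scales, and cancellation on only a part of the space, are ideas of M.~Tsujii and Z.~Zhang \cite{TZ23}. Theorem~\ref{thmSharp} is in the spirit of the slowly mixing symbolic flows of Ruelle \cite{Ru83} and Pollicott \cite{Po85}. Those have locally constant roof functions, which are unavailable on a connected space.

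\smallskip

Sections~\ref{sctNotation}--\ref{sctAssumptions} contain notation, the results we quote, and our standing assumptions. Section~\ref{sctSplit} sets up the split Ruelle operators. Section~\ref{sctZeta} deduces Theorems~\ref{thmZeta} and~\ref{thmMain} from bounds on these operators, which are proved in Section~\ref{sctCancel}. Theorem~\ref{thmRational} is proved in Section~\ref{sctRational}, and Theorem~\ref{thmSharp} in Section~\ref{sctSharp}.

\section{Notation}\label{sctNotation}

We write $\N\coloneqq\{1,2,\dots\}$, $\I$ for the imaginary unit, $\jb\coloneqq1+\abs b$, and $D(z,r)$ for an open disk in $\C$. The set of fixed points of $f^n$ is $\Fix f^n$. For a function $u$ we put
\[
 \osc(u,E)\coloneqq\sup_{x,y\in E}\abs{u(x)-u(y)},\qquad
 \abs u_\alpha\coloneqq\sup_{x\neq y}\frac{\abs{u(x)-u(y)}}{d(x,y)^\alpha},
\]
where the second supremum is over the domain of $u$. A real function $\phi$ is \emph{eventually positive} if $S_n\phi>0$ for all large $n$. It is \emph{cohomologous to a constant} if $\phi-(v\circ f-v)$ is constant for some continuous $v\colon S^2\to\R$. The notation $A\lesssim B$ means $A\leq CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

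\section{Preliminaries}\label{sctPrelim}

Numbered statements from \cite{LZ24b} refer to its arXiv version.

\subsection{Thurston maps}

A \emph{Thurston map} is an orientation-preserving branched covering $f\colon S^2\to S^2$ of degree at least $2$ for which the set $\post f$ of iterated images of critical points is finite. Let $\CC$ be a Jordan curve containing $\post f$. The \emph{$n$-tiles} are the closures of the components of $S^2\setminus f^{-n}(\CC)$. The \emph{$n$-edges} are the closures of the components of $f^{-n}(\CC)\setminus f^{-n}(\post f)$. The set of $n$-tiles is $\X^n=\X^n(f,\CC)$. The two $0$-tiles are denoted by $X^0_\fb$ and $X^0_\fw$. An $n$-tile $W$ has \emph{color} $\fc\in\{\fb,\fw\}$ if $f^n(W)=X^0_\fc$, and $\X^n_\fc$ is the set of these tiles.

The map $f$ is \emph{expanding} if the diameters of the $n$-tiles tend to $0$ uniformly. It then admits visual metrics, which induce the topology of $S^2$. Each has an \emph{expansion factor} $\Lambda>1$, and is also a visual metric for every iterate of $f$. We use the following facts.

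\begin{prop}[Bonk--Meyer, Li]\label{propTiles}
Let $f$ be an expanding Thurston map, $d$ a visual metric with expansion factor $\Lambda$, and $\CC\supseteq\post f$ a Jordan curve.
\begin{enumerate}
\item[(i)] The $n$-tiles are finitely many closed Jordan regions that cover $S^2$. The map $f^k$ sends each $(n+k)$-tile or $(n+k)$-edge homeomorphically onto an $n$-tile or $n$-edge, and every $n$-tile and $n$-edge arises in this way. Each $n$-edge lies in one $n$-tile of each color. A point outside $f^{-n}(\post f)$ lies in at most two $n$-tiles.
\item[(ii)] There is $C\geq1$ such that each $W\in\X^n$ satisfies $C^{-1}\Lambda^{-n}\leq\diam_dW\leq C\Lambda^{-n}$ and $B_d(p,C^{-1}\Lambda^{-n})\subseteq W\subseteq B_d(p,C\Lambda^{-n})$ for some $p\in W$.
\item[(iii)] The curve $\CC$ can be chosen so that $f^N(\CC)\subseteq\CC$ for some $N\in\N$.
\item[(iv)] The map $f$ is Lipschitz with respect to $d$. If $\CC$ is as in \textup{(iii)}, then $d(x,y)\lesssim\Lambda^{-n}d(f^n(x),f^n(y))$ whenever $x$ and $y$ lie in a common $n$-tile.
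\item[(v)] A rational Thurston map is expanding if and only if it has no periodic critical points. In that case the identity from $(\widehat\C,d)$ to $\widehat\C$ with the chordal metric $\sigma$ is quasisymmetric, and $\sigma\lesssim d^\alpha$ for some $\alpha\in(0,1]$.
\end{enumerate}
\end{prop}

For (i)--(iii) see \cite[Chapter~5, Proposition~8.4, Lemma~8.11, Theorem~15.1]{BM17}. For (iv) see \cite[Lemmas~3.12 and~3.13]{Li18}. For (v) see \cite[Proposition~2.3, Lemma~18.10]{BM17} and \cite[Corollary~11.5]{He01}.

Suppose $f^j(\CC)\subseteq\CC$. Then $f^{-n}(\CC)\subseteq f^{-n-j}(\CC)$, so each $(n+j)$-tile lies in a unique $n$-tile. Moreover, for $W\in\X^n$, the map $f^n$ sends the $(n+j)$-tiles in $W$ bijectively to the $j$-tiles in $f^n(W)$.

\subsection{Thermodynamic formalism}

The Ruelle operator of a potential $\psi$ is $\mathcal L_\psi u(x)\coloneqq\sum_{f(y)=x}\deg_f(y)e^{\psi(y)}u(y)$, where $\deg_f$ is the local degree.

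\begin{theorem}[Li]\label{thmThermo}
Let $f$, $d$ be as above, let $\CC$ be as in Proposition~\ref{propTiles}~\textup{(iii)}, and let $\psi\in C^{0,\alpha}(S^2,d)$ be real-valued.
\begin{enumerate}
\item[(i)] There is a function $u_\psi>0$ with $\mathcal L_\psi u_\psi=e^{P(f,\psi)}u_\psi$. The functions $\log u_\psi$ are bounded in $C^{0,\alpha}$ as $\psi$ ranges over a bounded subset of $C^{0,\alpha}$.
\item[(ii)] There is a unique equilibrium state $\mu_\psi$. It vanishes on $\bigcup_{n\geq0}f^{-n}(\CC)$ and is fixed by the adjoint of $\mathcal L_{\widetilde\psi}$, where $\widetilde\psi\coloneqq\psi-P(f,\psi)+\log u_\psi-\log u_\psi\circ f$.
\item[(iii)] We have $\mu_\psi(W)\asymp e^{S_n\psi(x)-nP(f,\psi)}$ for $x\in W\in\X^n$.
\item[(iv)] The function $t\mapsto P(f,t\psi)$ is real-analytic, with derivative $\int\psi\dd\mu_{t\psi}$.
\end{enumerate}
\end{theorem}

Apart from analyticity, these facts are from \cite{Li18}; see also \cite[Theorems~3.14 and~3.17, Lemmas~5.11 and~5.15]{LZ24b}. By \cite[Propositions~3.21 and~3.24~(i)]{LZ24b} applied to $f^N$, the number $NP(f,t\psi)$ is the pressure of $t$ times a fixed H\"older function on a mixing subshift of finite type. This pressure is analytic in $t$ by \cite[Chapter~4]{PP90}.

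\section{The Assumptions}\label{sctAssumptions}

The following hypotheses are in force in Sections~\ref{sctSplit}--\ref{sctCancel}.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item $f$ is an expanding Thurston map, and $d$ is a visual metric for $f$ with expansion factor $\Lambda$.
\item $\CC\supseteq\post f$ is a Jordan curve, $F\coloneqq f^N$ satisfies $F(\CC)\subseteq\CC$, and each $0$-tile contains $N$-tiles of both colors.
\item $\alpha\in(0,1]$ and $\lambda\coloneqq\Lambda^{\alpha N}$.
\item $\phi\in C^{0,\alpha}(S^2,d)$ is real-valued and eventually positive, $\Phi\coloneqq S_N\phi$, $P(a)\coloneqq P(f,-a\phi)$, and $s_0$ is the zero of $P$.
\end{enumerate}
\end{assumptions}

The last requirement in (2) holds once $N$ is replaced by a large multiple. Indeed, the interior of each $0$-tile then meets $F^{-1}(\CC)$, and $F$ is an open map. We call a $kN$-tile a \emph{tile of generation $k$}. These tiles are nested, and each contains tiles of both colors of every later generation.

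By eventual positivity there is $c_\phi>0$ with $\int\phi\dd\nu\geq c_\phi$ for every $f$-invariant probability measure $\nu$. Hence
\begin{equation}\label{eqPressure}
 -\norm\phi_\infty\leq P'\leq-c_\phi,\qquad l(\tau)\geq c_\phi\card\tau\quad\text{for }\tau\in\Orb(f).
\end{equation}
Since $P(0)=\log\deg f>0$, the zero $s_0$ exists, is unique, and is positive.

Constants may depend on the data above. They never depend on tiles, on their levels, or on the parameters $a\in[0,2s_0]$ and $b\in\R$. The constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line.

\section{Split Ruelle operators}\label{sctSplit}

We first estimate the weights of inverse branches of $f$. We then recall the split Ruelle operators of $F$ and discuss temporal distances.

\subsection{Weights of tiles}

Fix $a\in[0,2s_0]$ and $b\in\R$, and write $\mu\coloneqq\mu_{-a\phi}$ and $h\coloneqq u_{-a\phi}$. For $W\in\X^n$ define, on the $0$-tile $f^n(W)$,
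\begin{gather*}
 \vs_W\coloneqq(f^n|_W)^{-1},\qquad R_W\coloneqq S_n\phi\circ\vs_W,\\
 p_W\coloneqq e^{-aR_W-nP(a)}\,\frac{h\circ\vs_W}{h},\qquad g_W\coloneqq p_We^{-\I bR_W}.
\end{gather*}
By Proposition~\ref{propTiles}~(iv),
\begin{equation}\label{eqR}
 R_W=\sum_{j=0}^{n-1}\phi\circ\vs_{f^j(W)},\qquad \abs{\phi\circ\vs_{f^j(W)}}_\alpha\lesssim\Lambda^{-\alpha(n-j)}.
\end{equation}
If $V\subseteq f^n(W)$ is a tile of some generation, then
\begin{equation}\label{eqCocycle}
 g_{\vs_W(V)}=g_V\cdot(g_W\circ\vs_V).
\end{equation}

\begin{lemma}\label{lmWeights}
Let $W\in\X^n$.
\begin{enumerate}
\item[(i)] $\abs{R_W}_\alpha+\abs{\log p_W}_\alpha\lesssim1$ and $p_W\geq e^{-Cn}$. Moreover, $\sum_{V\in\X^n_\fc}p_V=1$ on $X^0_\fc$.
\item[(ii)] $\mu(\vs_W(E))=\int_Ep_W\dd\mu$ for every Borel set $E\subseteq f^n(W)$.
\item[(iii)] $p_W\asymp\mu(W)$ and $\abs{g_W}_\alpha\lesssim\jb\mu(W)$.
\item[(iv)] If $N$ divides $j$ and $W'\subseteq W$ is an $(n+j)$-tile, then $\mu(W')\gtrsim e^{-Cj}\mu(W)$.
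\end{enumerate}
\end{lemma}

\begin{proof}
The bounds in (i) follow from \eqref{eqR} and Theorem~\ref{thmThermo}~(i). Let $\mathcal L$ be the Ruelle operator of the normalized potential $\widetilde{-a\phi}$. At an interior point $x$ of $X^0_\fc$ we have $\mathcal L^nu(x)=\sum_{V\in\X^n_\fc}p_V(x)u(\vs_V(x))$. Taking $u=1$ and using continuity gives the identity in (i). Taking for $u$ the indicator function of $\vs_W(E)$ and integrating gives (ii), by Theorem~\ref{thmThermo}~(ii).

Each $0$-tile contains $N$-tiles of both colors. So (i) and (ii) give $\mu(X^0_\fc)\geq e^{-CN}(\mu(X^0_\fb)+\mu(X^0_\fw))=e^{-CN}$. Now (iii) follows from (i) and (ii). In (iv) we have $W'=\vs_W(V)$ for a $j$-tile $V$, so $\mu(W')\asymp\mu(W)\mu(V)\gtrsim e^{-Cj}\mu(W)$.
\end{proof}

The next lemma holds at all levels, including those at which the tiles cross $\CC$.

\begin{lemma}\label{lmThin}
The union of the $m$-tiles that meet $\CC$ has measure $O(\rho^m)$.
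\end{lemma}

\begin{proof}
The compact set $\Gamma\coloneqq\bigcup_{j<N}f^j(\CC)$ contains $\CC$ and satisfies $f(\Gamma)\subseteq\Gamma$. It is nowhere dense, since it lies in $\bigcup_{j=1}^Nf^{-j}(\CC)$. Choose a multiple $j$ of $N$ such that each $0$-tile contains a $j$-tile disjoint from $\Gamma$. For $Y\in\X^m$, the image under $\vs_Y$ of such a $j$-tile is an $(m+j)$-tile in $Y$. It is disjoint from $\Gamma$ by forward invariance, and has measure at least $c\mu(Y)$ by Lemma~\ref{lmWeights}~(iv). So the measure $t_m$ of the union of the $m$-tiles meeting $\Gamma$ satisfies $t_{m+j}\leq(1-c)t_m$.
\end{proof}

\subsection{The operators}

Let $\widehat S$ be the disjoint union of the two $0$-tiles. We regard $\mu$ as a measure on $\widehat S$, and a tile of any generation as a subset of the copy of the $0$-tile containing it. Let $\cB$ be the space of complex functions on $\widehat S$ that are $\alpha$-H\"older on both $0$-tiles. For $u\in\cB$ let $\abs u_\alpha$ be the larger of the two seminorms, and put $\norm u_{(b)}\coloneqq\norm u_\infty+\abs u_\alpha/\jb$. The normalized \emph{split Ruelle operator} $\LL_b$ of $F$ and its powers are given by
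\[
 \LL_b^ku\coloneqq\sum_{W\in\X^{kN}_\fc}g_W\cdot(u\circ\vs_W)\qquad\text{on }X^0_\fc .
\]
This is consistent by \eqref{eqCocycle}. Clearly $\abs{\LL_b^ku}\leq\LL_0^k\abs u\leq\norm u_\infty$.

\begin{lemma}\label{lmBasic}
There are constants $C_1\geq1$ and $\rho\in(0,1)$ such that, for $u\in\cB$ and $k\geq0$,
\begin{align}
 \abs{\LL_b^ku}_\alpha&\leq C_1\jb\norm u_\infty+C_1\lambda^{-k}\abs u_\alpha,\label{eqLY}\\
 \Bigl\|\LL_0^ku-\int u\dd\mu\Bigr\|_\infty&\lesssim\rho^k\norm u_{(0)},\label{eqGap}\\
 \norm{\LL_b^ku}_\infty&\leq\int\abs u\dd\mu+C\jb\rho^k\norm u_{(b)}.\label{eqUpgrade}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eqLY} follows from Lemma~\ref{lmWeights} and Proposition~\ref{propTiles}~(iv). Inequality \eqref{eqGap} is the spectral gap of \cite[Theorem~5.18]{LZ24b}, which is uniform over bounded sets of real H\"older potentials. We apply it to $F$ and the potentials $S_N(\widetilde{-a\phi})$, $a\in[0,2s_0]$. These form a bounded set, are already normalized for $F$, and have equilibrium states $\mu_{-a\phi}$. Applying \eqref{eqGap} to $\abs u$ gives \eqref{eqUpgrade}.
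\end{proof}

\subsection{Temporal distances}

A \emph{chain} is a sequence $\xi=(W_k)_{k\geq1}$ in which $W_k$ is a tile of generation $k$ and $F(W_{k+1})=W_k$. Its members have a common color $\fc$, and every tile of positive generation belongs to some chain. Fix a point $x_\fc\in X^0_\fc$ for each color. By \eqref{eqR} there is a continuous function $r_\xi$ on $X^0_\fc$ with
\begin{equation}\label{eqChain}
 \norm{R_{W_k}-R_{W_k}(x_\fc)-r_\xi}_\infty\lesssim\lambda^{-k}.
\end{equation}
The next lemma is a form of the non-local integrability established in \cite[Theorem~F]{LZ24a}. We give a direct proof.

\begin{lemma}\label{lmTemporal}
If $\phi$ is not cohomologous to a constant, there are chains $\xi$ and $\xi'$ of the same color such that $r_\xi-r_{\xi'}$ is not constant.
\end{lemma}

\begin{proof}
Suppose not. Then $r_\xi=r_\fc$ depends only on the color of $\xi$. Let $e$ be a $0$-edge. For each $k$, choose a $kN$-edge that $F^k$ maps onto $e$, and let $W$ and $W'$ be the two tiles of generation $k$ containing it. They have different colors, and $R_W=R_{W'}$ on $e$. Letting $k\to+\infty$ in \eqref{eqChain} shows that $r_\fb-r_\fw$ is constant on $e$. It is therefore constant on $\CC$. After adding a constant to one of them, $r_\fb$ and $r_\fw$ define a continuous function $r$ on $S^2$.

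Let $W$ be a tile of generation $1$, and let $(V_k)$ be a chain with the color of the $0$-tile containing $W$. Then $W,\vs_{V_1}(W),\vs_{V_2}(W),\dots$ is a chain, and
\[
 R_{\vs_{V_k}(W)}=(R_{V_k}+\Phi)\circ\vs_W .
\]
In the limit, $r\circ F-r-\Phi$ is constant on $W$. Since $S^2$ is connected, this function is constant everywhere. Finally, $v\circ f^j-v=(S_jv)\circ f-S_jv$ for every $v$ and $j$. Hence $r\circ F-r$ and $\Phi-N\phi$ are coboundaries for $f$, and $\phi$ is cohomologous to a constant.
\end{proof}

\section{From operator bounds to counting}\label{sctZeta}

With $a=s_0$, put
\[
 \cN_k(b)\coloneqq\sup\bigl\{\norm{\LL_b^ku}_\infty:\norm u_{(b)}\leq1\bigr\}.
\]
This quantity is non-increasing in $k$. In this section we bound $\cZ_n$ in terms of $\cN_k$, and then prove Theorems~\ref{thmZeta} and~\ref{thmMain}.

\subsection{Periodic points of $f$}

\begin{prop}\label{propTrace}
There are $\rho\in(0,1)$ and $n_0\in\N$ with the following properties.
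\begin{enumerate}
\item[(i)] $\cZ_n(a)=e^{nP(a)}(1+O(\rho^n))$ for $n\in\N$ and $a\in[0,2s_0]$.
\item[(ii)] $\abs{\cZ_n(s_0+\I b)}\lesssim\cN_{\lfloor n/(2N)\rfloor}(b)+\jb\rho^n$ for $n\in\N$ and $b\in\R$.
\item[(iii)] If $n\geq\max\{n_0,m\}$, $N$ divides $n-m$, $Y\in\X^m$, and $a\in[0,2s_0]$, then
\[
 \sum_{x\in Y\cap\Fix f^n}e^{-aS_n\phi(x)}\lesssim e^{nP(a)}\mu_{-a\phi}(Y).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $s=a+\I b$. If $x\in W\in\X^n$ is fixed by $f^n$, then $\vs_W(x)=x$, and so
\begin{equation}\label{eqFixed}
 e^{-sS_n\phi(x)}=e^{nP(a)}g_W(x).
\end{equation}
Choose $n_0$ such that $\vs_W$ is a strict contraction for $W\in\X^n$ and $n\geq n_0$. Each such tile contains at most one fixed point of $f^n$. In (iii), $Y$ is a union of $n$-tiles, so the claim follows from \eqref{eqFixed} and Lemma~\ref{lmWeights}~(iii). The set $\Fix f^n\subseteq\Fix f^{nn_0}$ is finite for every $n$. It therefore suffices to prove (i) and (ii) for $n\geq n_0$.

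Put $k\coloneqq\lfloor n/(2N)\rfloor$ and $m\coloneqq n-kN\geq n/2$. Call an $m$-tile \emph{inner} if it is disjoint from $\CC$. An inner tile $Y$ lies in the interior of a $0$-tile $X^0_\fc$. Let $\cW_Y$ be the set of $n$-tiles in $Y$ that have this color $\fc$.

Each $W\in\cW_Y$ satisfies $W\subseteq f^n(W)$, so it contains a fixed point $x_W$ of $f^n$. Conversely, let $x\in Y$ be fixed by $f^n$. Then $f^n(x)\notin\CC$, so $x$ lies in exactly one $n$-tile, and that tile belongs to $\cW_Y$. Hence $W\mapsto x_W$ is a bijection from $\bigcup_Y\cW_Y$ onto the set of fixed points lying in inner tiles. The remaining fixed points contribute $O(e^{nP(a)}\rho^m)$ to $\cZ_n(s)$, by (iii) and Lemma~\ref{lmThin}.

For each inner tile $Y$ pick $y_Y\in Y$. Let $v_Y\in\cB$ equal $g_Y$ on $f^m(Y)$ and $0$ on the other $0$-tile. By \eqref{eqCocycle} and Lemma~\ref{lmWeights},
\[
 \LL_b^kv_Y(y_Y)=\sum_{W\in\cW_Y}g_W(y_Y),\qquad\norm{v_Y}_{(b)}\lesssim\mu(Y).
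\]
Moreover, $\abs{g_W(x_W)-g_W(y_Y)}\lesssim\jb\mu(W)\Lambda^{-\alpha m}$ for $W\in\cW_Y$. Summing and using \eqref{eqFixed}, we obtain
\[
 e^{-nP(a)}\cZ_n(s)=\sum_{Y\text{ inner}}\LL_b^kv_Y(y_Y)+O(\jb\rho^n).
\]
For $a=s_0$ this gives (ii). For $b=0$ we have $\int v_Y\dd\mu=\mu(Y)$, so \eqref{eqGap} gives $\LL_0^kv_Y(y_Y)=\mu(Y)(1+O(\rho^k))$. The inner tiles have total measure $1-O(\rho^m)$, and (i) follows.
\end{proof}

\subsection{The zeta function}

The following theorem is proved in Section~\ref{sctCancel}.

\begin{theorem}\label{thmOperator}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $\phi$ is not cohomologous to a constant. Then there is $\gamma>0$ such that for each $b_1>0$ there is $c>0$ with
\[
 \cN_k(b)\leq2\exp(-ck\jb^{-\gamma})\qquad\text{for }k\geq0,\ \abs b\geq b_1 .
\]
\item[(ii)] Suppose that $\phi$ is uniformly non-integrable. Then $\phi$ is not cohomologous to a constant, and there are $b_0>0$ and $\rho\in(0,1)$ with $\cN_k(b)\lesssim\jb\rho^k$ for $k\geq0$ and $\abs b\geq b_0$.
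\end{enumerate}
\end{theorem}

To leave the lines on which we have estimates, we use the two-constants theorem \cite[Section~4.3]{Ra95} in the two halves of a disk. It gives an absolute constant $\omega\in(0,1)$ with the following property. Let $g$ be holomorphic on $D(z,r)$ and let $t\in(0,1]$. Then
\begin{equation}\label{eqTwo}
 \begin{gathered}
 \abs g\leq M\text{ on }D(z,r)\ \text{ and }\ \abs g\leq tM\text{ on a diameter}\\
 \Longrightarrow\quad\abs g\leq t^\omega M\text{ on }D(z,r/2).
 \end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmZeta}]
By Proposition~\ref{propTrace}~(i), we have $\abs{\cZ_n(a+\I b)}\lesssim e^{nP(a)}$ for $a\in[0,2s_0]$. With \eqref{eqPressure} this gives convergence for $\Re(s)>s_0$, and
\begin{equation}\label{eqRight}
 \Bigl|\frac{\zeta'}{\zeta}(a+\I b)\Bigr|\leq\norm\phi_\infty\sum_n\cZ_n(a)\lesssim\frac1{a-s_0}\qquad\text{for }s_0<a\leq2s_0 .
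\end{equation}

\emph{Near $s_0$.} The function $P$ extends holomorphically to a neighborhood of $s_0$, on which $\abs{P(s)}\leq M\abs{s-s_0}$ for some $M\geq\norm\phi_\infty$. Let $r_0\in(0,s_0)$ be small. The function $\cZ_n-e^{nP}$ is $O(e^{Mr_0n})$ on $D(s_0,r_0)$ and $O(e^{Mr_0n}\rho^n)$ on the real diameter. By \eqref{eqTwo} it is $O(e^{Mr_0n}\rho^{\omega n})$ on $D(s_0,r_0/2)$. Fix $r_0$ so that $e^{Mr_0}\rho^\omega<1$ and $s_0$ is the only zero of $1-e^P$ in $D(s_0,r_0)$. This zero is simple by \eqref{eqPressure}. The formula
\[
 \zeta(s)=\bigl(1-e^{P(s)}\bigr)^{-1}\exp\sum_n\frac{\cZ_n(s)-e^{nP(s)}}n
\]
holds for real $s>s_0$ near $s_0$. It extends $\zeta$ to $D(s_0,r_0/2)$, with a simple pole at $s_0$ and no other pole or zero.

\emph{Away from $s_0$.} By Theorem~\ref{thmOperator} and Proposition~\ref{propTrace}~(ii),
\begin{equation}\label{eqLine}
 \abs{\cZ_n(s_0+\I b)}\lesssim\jb\exp(-cn\jb^{-\gamma})\qquad\text{for }\abs b\geq r_0/8 .
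\end{equation}
In the uniformly non-integrable case this holds with $\gamma=0$: use part (i) of Theorem~\ref{thmOperator} for $\abs b\leq b_0$ and part (ii) for $\abs b\geq b_0$.

Let $\abs b\geq r_0/4$ and $r\coloneqq\epsilon_1\jb^{-\gamma}$, where $0<\epsilon_1\leq\min\{1,r_0/8\}$. On $D(s_0+\I b,r)$ we have $\abs{\cZ_n}\lesssim e^{Mrn}$. On the vertical diameter, \eqref{eqLine} applies with a smaller $c$ that is independent of $\epsilon_1$. Choose $\epsilon_1\leq\omega c/(2M)$. Then \eqref{eqTwo} gives
\[
 \abs{\cZ_n}\lesssim\jb\exp\bigl(-\tfrac12\omega cn\jb^{-\gamma}\bigr)\qquad\text{on }D(s_0+\I b,r/2).
\]
So $\sum_n\cZ_n/n$ converges uniformly on this disk and is $O(\jb^{1+\gamma})$. By Cauchy's estimate, $\zeta'/\zeta=O(\jb^{1+2\gamma})$ on $D(s_0+\I b,r/4)$. Together with \eqref{eqRight} and the previous step, this proves the theorem with $\epsilon\coloneqq\epsilon_1/8$.
\end{proof}

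\subsection{Proof of Theorem~\ref{thmMain}}

Suppose first that $\phi$ is cohomologous to a constant $c$. Then $c>0$ and all lengths lie in $c\N$. So $\pi_{f,\phi}$ is constant on each interval $[jc,(j+1)c)$. Over that interval $\Li(e^{s_0T})$ grows by a factor tending to $e^{s_0c}>1$. Hence the two functions are not asymptotic.

Now suppose that $\phi$ is not cohomologous to a constant. Strong non-integrability implies uniform non-integrability by Proposition~\ref{propSNI} below. So it suffices to deduce the two error terms from Theorem~\ref{thmZeta}, for $\gamma>0$ and for $\gamma=0$. Put
\[
 \vartheta(T)\coloneqq\sum_{l(\tau)\leq T}l(\tau),\qquad\Psi(T)\coloneqq\sum_{j\geq1}\vartheta(T/j).
\]
Then $\int e^{-sT}\dd\Psi(T)=-\zeta'(s)/\zeta(s)$ for $\Re(s)>s_0$. Let $q\coloneqq\lceil2\gamma\rceil+2$ and $w\in(0,1]$. Let $\Psi_w$ be the convolution of $\Psi$ with $q$ copies of the uniform probability measure on $[0,w]$. Then $\Psi_w(T)\leq\Psi(T)\leq\Psi_w(T+qw)$, and Laplace inversion gives
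\[
 \Psi_w(T)=\frac1{2\pi\I}\int_{\Re(s)=2s_0}-\frac{\zeta'(s)}{\zeta(s)}\Bigl(\frac{1-e^{-ws}}{ws}\Bigr)^q\frac{e^{sT}}s\dd s .
\]
On $\Omega\cap\{a\leq2s_0\}$, away from $s_0$, the integrand is $O(w^{-q}\jb^{-2}e^{aT})$. Moving the contour to $\partial\Omega$ yields
\begin{gather*}
 \Psi_w(T)=e^{s_0T}\bigl(s_0^{-1}+O(w+w^{-q}E(T))\bigr),\\
 E(T)\coloneqq\int_\R\jb^{-2}\exp(-\epsilon T\jb^{-\gamma})\dd b .
\end{gather*}
If $\gamma=0$, then $E(T)=2e^{-\epsilon T}$. If $\gamma>0$, splitting the integral at $\jb=T^{1/(2\gamma)}$ shows that $E(T)\lesssim T^{-1/(2\gamma)}$.

Take $w\coloneqq E(T)^{1/(q+1)}$. Then $\Psi(T)=e^{s_0T}(s_0^{-1}+O(w))$. The sum defining $\Psi(T)$ has $O(T)$ nonzero terms, so $\Psi(T)-\vartheta(T)=O(Te^{s_0T/2})$. Thus, for some $\delta\in(0,s_0)$, the difference $\vartheta(T)-e^{s_0T}/s_0$ is $O(e^{s_0T}T^{-\delta})$ if $\gamma>0$, and $O(e^{(s_0-\delta)T})$ if $\gamma=0$. Both error terms now follow by comparing
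\begin{align*}
 \pi_{f,\phi}(T)&=\frac{\vartheta(T)}T+\int_{c_\phi}^T\frac{\vartheta(t)}{t^2}\dd t,\\
 \Li(e^{s_0T})&=\frac{e^{s_0T}}{s_0T}+\int_{c_\phi}^T\frac{e^{s_0t}}{s_0t^2}\dd t+O(1).
\end{align*}
This proves Theorem~\ref{thmMain}. \qed

\section{The cancellation estimates}\label{sctCancel}

In this section we prove Theorem~\ref{thmOperator}. Throughout, $a=s_0$, and ``tile'' means a tile of some generation unless stated otherwise. Both parts of the theorem rest on the following lemma.

\begin{lemma}\label{lmAngle}
Let $z_1,z_2\in\C$ have modulus at most $1$.
\begin{enumerate}
\item[(i)] Let $\theta\in(0,\pi]$, and let $\chi_1,\chi_2$ be continuous real functions on a tile $X$ with $\osc(\chi_1-\chi_2,X)\geq2\theta$. Then there is $x\in X$ with
\[
 \abs{e^{\I\chi_1(x)}z_1+e^{\I\chi_2(x)}z_2}\leq\max\{1,2\cos(\theta/2)\}.
\]
\item[(ii)] For $t_1,t_2\geq0$ we have $\abs{t_1z_1+t_2z_2}\leq t_1+t_2-(2-\abs{z_1+z_2})\min\{t_1,t_2\}$.
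\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $z_1z_2\neq0$. Since $X$ is connected, the range of $\chi_1-\chi_2$ contains a closed interval of length $2\theta$. So at some point the two summands make an angle of at least $\theta$. For a fixed angle, the modulus of the sum is convex in $(\abs{z_1},\abs{z_2})\in[0,1]^2$, and hence is largest at a vertex of the square.

(ii) If $t_1\leq t_2$, write the sum as $t_1(z_1+z_2)+(t_2-t_1)z_2$. The other case is symmetric.
\end{proof}

\subsection{H\"older potentials}

\begin{proof}[Proof of Theorem~\ref{thmOperator}~\textup{(i)}]
By Lemma~\ref{lmTemporal} and \eqref{eqChain}, there is $D>0$ such that every sufficiently late generation contains two tiles $W_1,W_2$ of some color $\fc$ with $\osc(R_{W_1}-R_{W_2},X^0_\fc)\geq D$. Let $\abs b\geq b_1$, and put
\begin{gather*}
 \theta\coloneqq\min\{b_1D/2,\pi\},\qquad\epsilon_0\coloneqq\tfrac14\bigl(2-\max\{1,2\cos(\theta/2)\}\bigr),\\
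 \mathcal K\coloneqq\{u\in\cB:\norm u_\infty\leq1,\ \abs u_\alpha\leq4C_1\jb\}.
\end{gather*}
By \eqref{eqLY},
\begin{equation}\label{eqHalf}
 \abs{\LL_b^ku}_\alpha\leq2C_1\jb\qquad\text{if }u\in\mathcal K\text{ and }C_1\lambda^{-k}\leq1/4 .
\end{equation}
Members of $\mathcal K$ have oscillation at most $C\jb\lambda^{-k}$ on tiles of generation $k$. Let $k_1$ be the least integer for which this bound is at most $\epsilon_0$, $C_1\lambda^{-k_1}\leq1/4$, and tiles $W_1,W_2$ as above exist in generation $k_1$.

Let $u\in\mathcal K$ and $v\coloneqq\LL_b^{k_1}u$. Let $z_i$ be a value of $u$ on $W_i$. Lemma~\ref{lmAngle}~(i), with $\chi_i=-bR_{W_i}$, gives $x\in X^0_\fc$ such that
\[
 \Bigl|\sum_{i=1}^2e^{-\I bR_{W_i}(x)}u(\vs_{W_i}(x))\Bigr|\leq(2-4\epsilon_0)+2\epsilon_0=2-2\epsilon_0 .
\]
By Lemma~\ref{lmAngle}~(ii) and Lemma~\ref{lmWeights}~(i), we get $\abs{v(x)}\leq1-2\eta_1$ with $\eta_1\coloneqq\epsilon_0e^{-Ck_1}$.

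Let $k_2\geq0$ be least with $C\jb\lambda^{-k_2}\leq\eta_1$. Since $v\in\mathcal K$, we have $\abs v\leq1-\eta_1$ on a tile of generation $k_2$ containing $x$. By Lemma~\ref{lmWeights}~(iv),
\[
 \int\abs v\dd\mu\leq1-2\eta,\qquad\eta\coloneqq c\,\eta_1e^{-Ck_2}\in(0,1/2].
\]
By \eqref{eqUpgrade}, $\norm{\LL_b^{k_3}v}_\infty\leq1-\eta$, where $k_3\geq0$ is least with $C\jb\rho^{k_3}\leq\eta$. Together with \eqref{eqHalf}, this shows that $\LL_b^{k_1+k_3}\mathcal K\subseteq(1-\eta)\mathcal K$.

By construction, each of $k_1$, $k_2$, $k_3$, and $\log(1/\eta)$ is at most $A\log\jb+A'$, where $A$ is independent of $b_1$ and $A'$ depends on $b_1$. The set $\mathcal K$ contains the unit ball of $\norm\cdot_{(b)}$. Therefore
\[
 \cN_k(b)\leq(1-\eta)^{\lfloor k/(k_1+k_3)\rfloor}\leq2\exp\bigl(-ck\jb^{-A-1}\bigr).\qedhere
\]
\end{proof}

\subsection{Uniform non-integrability}

For a tile $Z$, let $\cW^k(Z)$ be the set of tiles $W$ of generation $k$ with $F^k(W)\supseteq Z$. Define the \emph{size} of $Z$ by
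\begin{equation}\label{eqSize}
 \ell(Z)\coloneqq\sup_{k\geq0}\ \max_{W\in\cW^k(Z)}\lambda^k\osc(\Phi,\vs_W(Z)).
\end{equation}

\begin{lemma}\label{lmSize}
The size is monotone under inclusion, and $\ell(Z)\lesssim\lambda^{-j}$ if $Z$ has generation $j$. There is $C_2\geq1$ such that for all tiles $Z$ and all $W\in\cW^k(Z)$,
\[
 \ell(\vs_W(Z))\leq\lambda^{-k}\ell(Z),\qquad
 \max\{\osc(R_W,Z),\ \osc(\log p_W,Z)\}\leq C_2\ell(Z).
\]
\end{lemma}

\begin{proof}
Monotonicity and the bound on $\ell(\vs_W(Z))$ follow from \eqref{eqSize}. The tile $\vs_W(Z)$ has generation $k+j$ and $\Phi$ is $\alpha$-H\"older, so $\ell(Z)\lesssim\lambda^{-j}$. Since $R_W=\sum_{i<k}\Phi\circ\vs_{F^i(W)}$, we have $\osc(R_W,Z)\leq\ell(Z)/(\lambda-1)$.

On $Z$ we have $\sum_{W\in\cW^k(Z)}e^{-s_0R_W}=h\,\LL_0^k(1/h)$, which tends to $h\int h^{-1}\dd\mu$ by \eqref{eqGap}. Hence $\osc(\log h,Z)\leq s_0\ell(Z)/(\lambda-1)$ for every tile $Z$. It remains to use $\log p_W=-s_0R_W+\log h\circ\vs_W-\log h$.
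\end{proof}

\begin{definition}\label{defUNI}
The potential $\phi$ is \emph{uniformly non-integrable} if the following holds for some $d$, $\CC$, $N$, and $\alpha$ as in the Assumptions. There are a tile $Y$ with $\ell(Y)>0$ and constants $\kappa\in(0,1)$ and $j_0,K_0\in\N$ such that every tile $Z\subseteq Y$ satisfies:
\begin{enumerate}
\item[(U1)] If $Z'\subseteq Z$ is a tile one generation later than $Z$, then $\ell(Z')\geq\kappa\ell(Z)$. If it is $j_0$ generations later, then $\ell(Z')\leq\ell(Z)/2$.
\item[(U2)] For each $K\geq K_0$ there are $W_1,W_2\in\cW^K(Z)$ with
\[
 \osc(R_{W_1}-R_{W_2},Z)\geq\kappa\ell(Z).
\]
\end{enumerate}
\end{definition}

Such a potential is not cohomologous to a constant. Indeed, if $\phi-(v\circ f-v)$ were constant, then $\osc(R_{W_1}-R_{W_2},Y)\leq\osc(v,W_1)+\osc(v,W_2)$. This tends to $0$ as $K\to+\infty$, contradicting (U2).

We recall the part of the $\alpha$-strong non-integrability condition \cite[Definition~7.1]{LZ24b} that we need. It provides a Jordan curve $\CC'\supseteq\post f$, a tile $Y'\in\X^{M_0}(f,\CC')$, and constants $N_0\in\N$ and $\varepsilon>0$ with the following property. Let $X'\in\X^M(f,\CC')$ with $M\geq M_0$ and $X'\subseteq Y'$, and let $n\geq N_0$. Then there are points $x_1,x_2\in X'$ with $d(x_1,x_2)\geq\varepsilon\diam_dX'$, and continuous inverse branches $\vs_1,\vs_2$ of $f^n$ on $Y'$, such that $\Delta\coloneqq S_n\phi\circ\vs_1-S_n\phi\circ\vs_2$ satisfies
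\[
 \abs{\Delta(x_1)-\Delta(x_2)}\geq\varepsilon\,d(x_1,x_2)^\alpha .
\]

\begin{prop}\label{propSNI}
If $\phi$ satisfies the $\alpha$-strong non-integrability condition, then it is uniformly non-integrable.
\end{prop}

\begin{proof}
Choose a tile $Y\subseteq Y'\setminus\CC$, and let $Z\subseteq Y$ have generation $j$. By Proposition~\ref{propTiles}~(ii) for $\CC$ and $\CC'$, the tile $Z$ contains some $X'\in\X^M(f,\CC')$ with $M_0\leq M\leq jN+O(1)$. Take $n=KN\geq N_0$ and the corresponding branches $\vs_i$. The set $\vs_i(Y)$ is connected and avoids $f^{-n}(\CC)$. So it lies in a tile $W_i\in\cW^K(Z)$, and $\vs_i=\vs_{W_i}$ on $Y$. By Lemma~\ref{lmSize},
\[
 \lambda^{-j}\lesssim\osc(R_{W_1}-R_{W_2},Z)\leq2C_2\ell(Z)\lesssim\lambda^{-j},
\]
with constants independent of $Z$ and $K$. This gives (U1) and (U2).
\end{proof}

\subsection{Cancellation argument}

We now assume that $\phi$ is uniformly non-integrable. Put
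\[
 A\coloneqq8C_2,\qquad t_1\coloneqq\frac{2\pi}{\kappa^2},\qquad t_2\coloneqq\frac1{4(A+C_2)}.
\]
Fix $K\geq K_0$, larger than the generation of $Y$, with $\lambda^{-K}\leq t_2/t_1$. In particular $\lambda^{-K}\leq1/4$. Let $p_*\in(0,1)$ be a lower bound for the functions $p_W$ with $W$ of generation $K$, and put $\eta\coloneqq p_*/2$. None of these constants depends on $b$. We take $\abs b\geq b_0$, where $b_0\geq1$ is so large that
\[
 b_0\,\ell(Y)>t_1\qquad\text{and}\qquad E\coloneqq\exp(C_2t_1/\abs b)\leq2 .
\]
One more condition on $b_0$ is imposed below. By Lemma~\ref{lmSize},
\begin{equation}\label{eqOscG}
 \osc(g_W,Z)\leq2C_2\abs b\,\ell(Z)\sup_Zp_W\qquad\text{for }W\in\cW^k(Z).
\end{equation}

Let $\cP$ and $\cQ$ be the families of maximal tiles $Z$ with $\abs b\ell(Z)\leq t_1$ and with $\abs b\ell(Z)\leq t_2$, respectively. By Lemma~\ref{lmSize} they are finite partitions of $\widehat S$, up to boundaries, and $\cQ$ refines $\cP$. We identify functions on $\cP$ or $\cQ$ with step functions on $\widehat S$.

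No member of $\cP$ contains $Y$, so $Y$ is a union of members of $\cP$. Let $X\in\cP$ lie in $Y$. The tile of the preceding generation that contains $X$ also lies in $Y$, and has size greater than $t_1/\abs b$. So (U1) gives $\abs b\ell(X)\geq\kappa t_1$. Also by (U1), a member $Q\subseteq X$ of $\cQ$ is at most $j_0\lceil\log_2(t_1/t_2)\rceil$ generations later than $X$. By Lemma~\ref{lmWeights}~(iv), there is $c_0\in(0,1)$, independent of $b$, such that
\begin{equation}\label{eqInY}
 \abs b\,\ell(X)\geq\kappa t_1,\qquad\mu(Q)\geq c_0\mu(X)
 \qquad(X\in\cP,\ Q\in\cQ,\ Q\subseteq X\subseteq Y).
\end{equation}

For any $X\in\cP$ and $W\in\cW^K(X)$ we have $\abs b\ell(\vs_W(X))\leq t_2$. So $\vs_W(X)$ lies in a unique member of $\cQ$. For a function $H$ on $\cQ$, let $H_W$ be its value on that member, and define a function $\MM H$ on $\cP$ by
\[
 \MM H(X)\coloneqq\sum_{W\in\cW^K(X)}\bar p_WH_W,\qquad\bar p_W\coloneqq\frac{\mu(\vs_W(X))}{\mu(X)}.
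\]
The number $\bar p_W$ is the mean of $p_W$ over $X$. Hence $\sum_W\bar p_W=1$, $\bar p_W\geq p_*$, and $p_W\leq E\bar p_W$ on $X$. As $X$ and $W$ vary, the tiles $\vs_W(X)$ partition $\widehat S$ up to boundaries, so
\begin{equation}\label{eqMass}
 \int\MM H\dd\mu=\int H\dd\mu .
\end{equation}

We say that $H\colon\cQ\to[0,+\infty)$ \emph{controls} $u\in\cB$ if, for each $Q\in\cQ$ and each tile $Z\subseteq Q$,
\[
 \sup_Q\abs u\leq H(Q)\qquad\text{and}\qquad\osc(u,Z)\leq A\abs b\,\ell(Z)H(Q).
\]

\begin{lemma}\label{lmStep}
Suppose that $H$ controls $u$. Then one can select one member of $\cQ$ inside each $X\in\cP$ with $X\subseteq Y$ so that the following holds. If $\beta$ equals $1-\eta$ on the selected tiles and $1$ elsewhere, then
\[
 H'\coloneqq E\bigl(\beta\,\MM(H^2)\bigr)^{1/2}
\]
controls $v\coloneqq\LL_b^Ku$.
\end{lemma}

\begin{proof}
Fix $X\in\cP$ and put $m\coloneqq E\,\MM H(X)$. Then $\abs v\leq m\leq E(\MM(H^2)(X))^{1/2}$ on $X$. For a tile $Z\subseteq X$, Lemma~\ref{lmSize} and \eqref{eqOscG} give
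\[
 \osc(v,Z)\leq(2C_2+A\lambda^{-K})\abs b\,\ell(Z)\,m\leq\tfrac12A\abs b\,\ell(Z)\,m .
\]
Since $\beta\geq1/2$, we have $H'\geq m/2$ on $X$ for any selection. So the required bound on oscillations always holds, and $\abs v\leq H'$ wherever $\beta=1$. It remains to find, when $X\subseteq Y$, a member $Q\subseteq X$ of $\cQ$ on which
\begin{equation}\label{eqGain}
 \abs v^2\leq E^2(1-\eta)\,\MM(H^2)(X).
\end{equation}

By (U2) and \eqref{eqInY}, there are $W_1,W_2\in\cW^K(X)$ with $\osc(bR_{W_1}-bR_{W_2},X)\geq\kappa^2t_1=2\pi$. On $X$ write $u\circ\vs_{W_i}=H_{W_i}w_i$, taking $w_i=0$ if $H_{W_i}=0$. Then $\abs{w_i}\leq1$ and $\osc(w_i,X)\leq At_2$. Let $z_i$ be a value of $w_i$. Lemma~\ref{lmAngle}~(i), with $\theta=\pi$, gives $x_0\in X$ with $\abs{\sum_ie^{-\I bR_{W_i}(x_0)}z_i}\leq1$. Choose $Q\in\cQ$ with $x_0\in Q\subseteq X$. Since $\osc(bR_{W_i},Q)\leq C_2t_2$, we have
\[
 \Bigl|\sum_{i=1}^2e^{-\I bR_{W_i}}w_i\Bigr|\leq1+2(A+C_2)t_2=\frac32\qquad\text{on }Q.
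\]
By Lemma~\ref{lmAngle}~(ii), on $Q$,
\[
 \Bigl|\sum_{i=1}^2g_{W_i}\cdot(u\circ\vs_{W_i})\Bigr|\leq p_{W_1}H_{W_1}+p_{W_2}H_{W_2}-\frac12\min_ip_{W_i}H_{W_i}.
\]
The right-hand side is non-decreasing in each $p_{W_i}$, so we may replace $p_{W_i}$ by $E\bar p_{W_i}$. It follows that $\abs v\leq E\sum_We_W\bar p_WH_W$ on $Q$, where $e_W=1/2$ for one tile $W$ and $e_W=1$ for the others. Since $\sum_We_W^2\bar p_W\leq1-3p_*/4\leq1-\eta$, the Cauchy--Schwarz inequality gives \eqref{eqGain}.
\end{proof}

Lemma~\ref{lmStep} gains only inside $Y$. The next lemma shows that this is enough.

\begin{lemma}\label{lmIterate}
If $b_0$ is large enough, there is $\rho\in(0,1)$ such that $\int\abs{\LL_b^{kK}u}\dd\mu\lesssim\rho^k$ whenever $\abs b\geq b_0$ and the constant function $1$ controls $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lmStep}, $\LL_b^{kK}u$ is controlled by $H_k$, where $H_0=1$ and $H_{k+1}^2=E^2\beta_k\MM(H_k^2)$ for suitable functions $\beta_k$. Let $\chi$ equal $1-c_0\eta$ on $Y$ and $1$ elsewhere. It is a function on $\cP$, and \eqref{eqInY} gives
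\begin{equation}\label{eqBeta}
 \int_X\beta_k^2\dd\mu\leq\chi(X)\mu(X)\qquad\text{for }X\in\cP .
\end{equation}
Define functions on $\cQ$ by $U_0=V_0=1$ and
\[
 U_{k+1}\coloneqq\beta_k^2\chi^{-1}\MM U_k,\qquad V_{k+1}\coloneqq\chi\,\MM V_k .
\]
Since $\MM(\sqrt{U_kV_k})\leq\sqrt{\MM U_k\cdot\MM V_k}$, induction shows that $H_k^4\leq E^{4k}U_kV_k$.

The function $\MM U_k$ is constant on each $X\in\cP$. So \eqref{eqBeta} and \eqref{eqMass} give $\int U_{k+1}\dd\mu\leq\int U_k\dd\mu\leq1$. Next, $Y$ contains tiles of generation $K$ of both colors. Hence each $X\in\cP$ has some $W\in\cW^K(X)$ with $\vs_W(X)\subseteq Y$, and so $\MM\chi\leq\rho_1\coloneqq1-c_0\eta p_*$. It follows that $\max V_{k+2}\leq\rho_1\max V_k$. Therefore
\[
 \int H_k\dd\mu\leq\Bigl(\int H_k^4\dd\mu\Bigr)^{1/4}\leq E^k\rho_1^{\lfloor k/2\rfloor/4}.
\]
The constant $\rho_1$ is independent of $b$, while $E\to1$ as $\abs b\to+\infty$. Choose $b_0$ so that $E\leq\rho_1^{-1/16}$ for $\abs b\geq b_0$.
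\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOperator}~\textup{(ii)}]
The first assertion was shown after Definition~\ref{defUNI}. Let $\abs b\geq b_0$, $\norm u_{(b)}\leq1$, and $j\in\N$. For each tile $W$ of generation $j$, choose a value $z_W$ of $u$ on $W$. Put $u_0\coloneqq\sum_{W\in\X^{jN}_\fc}z_Wg_W$ on $X^0_\fc$. Then $\norm{\LL_b^ju-u_0}_\infty\lesssim\jb\lambda^{-j}$ and $\abs{u_0}\leq1$. For a tile $Z\subseteq Q\in\cQ$, Lemma~\ref{lmSize} gives $\sum_W\sup_Zp_W\leq E\leq2$. So \eqref{eqOscG} shows that $1$ controls $u_0$.

By Lemma~\ref{lmIterate}, the function $v\coloneqq\LL_b^{j+jK}u$ satisfies $\int\abs v\dd\mu\lesssim\jb\rho^j$. By \eqref{eqLY} we have $\norm v_{(b)}\lesssim1$. Applying \eqref{eqUpgrade} to $v$ gives $\cN_{j(K+2)}(b)\lesssim\jb\rho^j$. The theorem follows because $\cN_k(b)$ is non-increasing in $k$.
\end{proof}

\section{Rational maps and smooth potentials}\label{sctRational}

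The point of this section is that, for a rational map, the size of a tile away from $\post f$ is bounded by a multiple of its chordal diameter. No comparison between that diameter and a power of the visual diameter is required.

\begin{prop}\label{propRational}
Let $f$ be a rational expanding Thurston map. Let $\phi$ be eventually positive, Lipschitz in the chordal metric $\sigma$, and $C^1$ outside a closed set of zero area. If $\phi$ is not cohomologous to a constant, then it is uniformly non-integrable.
\end{prop}

\begin{proof}
Choose $d$, $\CC$, and $N$ as in the Assumptions, and choose $\alpha$ with $\sigma\lesssim d^\alpha$. Then $\phi\in C^{0,\alpha}(S^2,d)$, and tiles of generation $k$ have chordal diameter $O(\lambda^{-k})$. Let $\xi=(W_k)$ and $\xi'=(W'_k)$ be the chains from Lemma~\ref{lmTemporal}, of color $\fc$. After a rotation of the sphere we may assume that $\infty\notin X^0_\fc$. On $X^0_\fc$ we use the Euclidean metric, which is comparable to $\sigma$ there.

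The interior of $X^0_\fc$ is connected and dense in $X^0_\fc$. So $\Delta\coloneqq r_\xi-r_{\xi'}$ is not constant on some disk $V$ whose closure lies in this interior. For $W\in\X^{kN}_\fc$, the branch $\vs_W$ is conformal on the interior of $X^0_\fc$, and its image has chordal diameter $O(\lambda^{-k})$. For large $k$ we rotate the image to a neighborhood of $0$ and apply Cauchy's estimate. For the finitely many other tiles we use compactness of $\overline V$. Since $\Phi$ is $\sigma$-Lipschitz, we obtain
\begin{equation}\label{eqCauchy}
 \abs{\Phi(\vs_W(x))-\Phi(\vs_W(y))}\lesssim\lambda^{-k}\abs{x-y}\qquad\text{for }x,y\in V .
\end{equation}
In particular,
\begin{equation}\label{eqUpper}
 \ell(Z)\lesssim\diam Z\qquad\text{for all tiles }Z\subseteq V .
\end{equation}

Put
\[
 \Delta_K\coloneqq R_{W_K}-R_{W'_K}=\sum_{k=1}^K\bigl(\Phi\circ\vs_{W_k}-\Phi\circ\vs_{W'_k}\bigr).
\]
By \eqref{eqCauchy} and \eqref{eqChain}, $\Delta$ has a finite Lipschitz constant $L>0$ on $V$. Moreover, there is $K_0$ such that $\Delta-\Delta_{K_0}$ and all $\Delta_K-\Delta_{K_0}$ with $K\geq K_0$ are $(L/4)$-Lipschitz on $V$. So the Lipschitz constant of $\Delta_{K_0}$ on $V$ is at least $3L/4$. As $V$ is convex, that constant is the essential supremum of $\abs{\nabla\Delta_{K_0}}$.

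By \eqref{eqR}, $\Delta_{K_0}$ is a finite sum of compositions of $\pm\phi$ with conformal maps. It is therefore $C^1$ on an open subset of $V$ of full area. Hence there are a disk $V'\subseteq V$ and a unit vector $e$ with $\partial_e\Delta_{K_0}\geq L/2$ on $V'$. Consequently,
\begin{equation}\label{eqSlope}
 \Delta_K(z+te)-\Delta_K(z)\geq Lt/4\qquad\text{for }K\geq K_0,\ t>0,\ \text{and }z,\,z+te\in V' .
\end{equation}

Choose a tile $Y\subseteq V'$, and let $Z\subseteq Y$ be a tile. By Proposition~\ref{propTiles}~(v) there is a homeomorphism $\eta_0$ of $[0,+\infty)$ such that
\[
 \frac{\sigma(p,z)}{\sigma(p,w)}\leq\eta_0\Bigl(\frac{d(p,z)}{d(p,w)}\Bigr)\qquad\text{for }w\neq p .
\]
Apply this to the point $p\in Z$ from Proposition~\ref{propTiles}~(ii), with $z\in Z$ and $w\notin Z$. It shows that $Z$ contains a disk of radius $c\diam Z$. By \eqref{eqSlope}, Lemma~\ref{lmSize}, and \eqref{eqUpper},
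\[
 \diam Z\lesssim\osc(\Delta_K,Z)\leq2C_2\ell(Z)\lesssim\diam Z\qquad\text{for }K\geq K_0 .
\]
This proves (U2) and shows that $\ell(Z)\asymp\diam_\sigma Z$. Finally, for tiles $Z'\subseteq Z$, quasisymmetry gives \cite[Proposition~10.8]{He01}
\[
 \frac1{2\eta_0(\diam_dZ/\diam_dZ')}\leq\frac{\diam_\sigma Z'}{\diam_\sigma Z}\leq\eta_0\Bigl(\frac{2\diam_dZ'}{\diam_dZ}\Bigr).
\]
Together with Proposition~\ref{propTiles}~(ii), this proves (U1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRational}]
By Proposition~\ref{propTiles}~(v), $f$ is expanding and $\phi$ is H\"older continuous in a visual metric. Proposition~\ref{propRational} and Theorem~\ref{thmMain}~(ii) show that (i) implies (iii). Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{thmMain}~(i).
\end{proof}

\section{Lipschitz potentials with large error terms}\label{sctSharp}

We prove Theorem~\ref{thmSharp}. We first arrange that almost all of the equilibrium state is carried by very few tiles. We then modify the potential so that its values on these tiles lie close to a lattice. This forces many periodic orbits to have nearly the same length.

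Choose $d$, $\CC$, and $N$ as in the Assumptions and $\alpha$ with $\varrho\lesssim d^\alpha$. Put $\theta\coloneqq\Lambda^{-\alpha}$. Then $\varrho$-Lipschitz functions belong to $C^{0,\alpha}(S^2,d)$, and $n$-tiles have $\varrho$-diameter $O(\theta^n)$.

\subsection{Concentration of the equilibrium state}

Proposition~\ref{propTrace}~(i), with $\phi=1$ and $a=0$, shows that $f$ has infinitely many periodic points. Choose distinct periodic orbits $\tau_0$ and $\tau_1$ disjoint from $\post f$, and put $\psi\coloneqq\varrho(\cdot,\tau_0)$.

\begin{lemma}\label{lmCold}
We have $P(f,-t\psi)>0$ for all $t>0$, and $P(f,-t\psi)\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
The invariant probability measure on $\tau_0$ has zero entropy, and $\psi$ vanishes on $\tau_0$. This measure is not the equilibrium state for $-t\psi$, which has full support by Theorem~\ref{thmThermo}~(iii). Hence $P(f,-t\psi)>0$.

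Evaluating the equation in Theorem~\ref{thmThermo}~(i) at a maximum point of $u_{-t\psi}$ gives, for each $n\in\N$,
\[
 e^{nP(f,-t\psi)}\leq\norm{\mathcal L^n_{-t\psi}1}_\infty\leq\sum_{W\in\X^n}\sup_We^{-tS_n\psi}.
\]
As $t\to+\infty$, the terms with $W\cap\tau_0=\emptyset$ tend to $0$. The other terms are at most $1$, and there are at most $2\card\tau_0$ of them by Proposition~\ref{propTiles}~(i). So $\limsup_tP(f,-t\psi)\leq n^{-1}\log(2\card\tau_0)$ for every $n$.
\end{proof}

Given $\delta>0$, choose successively $\nu>0$, $t_0>0$, $B>3$, and $\epsilon>0$ such that
\begin{gather*}
 e^{2\nu}\theta<1,\qquad P(f,-t_0\psi)<\nu,\qquad\log(1/\theta)\leq\tfrac\delta2(B-3)\nu,\\
 2\epsilon Bt_0<P(f,-Bt_0\psi),\qquad2\epsilon<\min_{\tau_1}\psi .
\end{gather*}
Let $\phi$ be any $\varrho$-Lipschitz function with
\begin{equation}\label{eqSandwich}
 \psi+\epsilon/2\leq\phi\leq\psi+3\epsilon/2 .
\end{equation}
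Then $\phi$ is positive. Its averages over $\tau_0$ and $\tau_1$ differ, so it is not cohomologous to a constant. Also $P(f,-Bt_0\phi)\geq P(f,-Bt_0\psi)-2\epsilon Bt_0>0$, so its parameter $s_0$ exceeds $Bt_0$.

Call an $n$-tile $W$ \emph{heavy} if $\min_WS_n\psi\leq\nu n/t_0$, and \emph{light} otherwise. This does not depend on $\phi$. Theorem~\ref{thmThermo}~(iii) gives $\sum_{W\in\X^n}\sup_We^{-t_0S_n\psi}\lesssim e^{\nu n}$. Hence
\begin{equation}\label{eqHeavy}
 \card\{W\in\X^n:W\text{ is heavy}\}\lesssim e^{2\nu n}.
\end{equation}
On a light tile, $e^{-s_0S_n\phi}\leq e^{-Bt_0S_n\psi}\leq e^{-(B-1)\nu n}e^{-t_0S_n\psi}$. So, by Theorem~\ref{thmThermo}~(iii) again,
\begin{equation}\label{eqLight}
 \sum_{W\in\X^n\text{ light}}\mu_{-s_0\phi}(W)\lesssim e^{-(B-2)\nu n}.
\end{equation}

\subsection{Construction of the potential}

We define increasing multiples $n_k$ of $N$ and $1$-Lipschitz functions $\phi_k$, starting from $\phi_0\coloneqq\psi+\epsilon$. We write
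\[
 b_k\coloneqq\theta^{-n_k},\qquad M_k\coloneqq e^{(B-3)\nu n_k},\qquad\text{so that }b_k\leq M_k^{\delta/2}.
\]
Given $\phi_{k-1}$ and $n_k$, mark each interval $[i/b_k,(i+1)/b_k]$, $i\in\Z$, that meets $\phi_{k-1}(W)$ for some heavy $n_k$-tile $W$. Each set $\phi_{k-1}(W)$ has diameter $O(1/b_k)$. So by \eqref{eqHeavy} there are $O(e^{2\nu n_k})$ marked intervals.

Let $G_k\colon\R\to\R$ be the continuous function with $G_k(0)=0$ that has slope $0$ on the marked intervals and slope $1$ elsewhere. Put $\phi_k\coloneqq G_k\circ\phi_{k-1}$. This function is $1$-Lipschitz. On each heavy $n_k$-tile it is constant, with value in $b_k^{-1}\Z$. Moreover, $\norm{\phi_k-\phi_{k-1}}_\infty\lesssim(e^{2\nu}\theta)^{n_k}$. We can therefore choose $n_k$ so large that
\[
 \norm{\phi_k-\phi_{k-1}}_\infty\leq2^{-k}\min\bigl(\{\epsilon/2\}\cup\{(M_j^2b_j)^{-1}:1\leq j<k\}\bigr).
\]
The limit $\phi\coloneqq\lim_k\phi_k$ is $1$-Lipschitz, satisfies \eqref{eqSandwich}, and obeys
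\begin{equation}\label{eqClose}
 \norm{\phi-\phi_k}_\infty\leq(M_k^2b_k)^{-1}\qquad\text{for }k\in\N .
\end{equation}

For $j>k$, the function $\phi_j$ is a function of $\phi_k$. So $\phi$ is constant on every heavy $n_k$-tile. Every nonempty open set $U$ contains tiles of both colors of a common level, and hence contains a point $x$ that is eventually mapped into $\tau_0$. The sums $S_n\psi(x)$ are bounded. So for large $k$, any $n_k$-tile containing $x$ is heavy and lies in $U$. Thus $\phi$ is locally constant on an open dense set.

\subsection{Proof of Theorem~\ref{thmSharp}}

Let $\phi$ be as just constructed, and fix $q\in\N$. Constants may now depend on $q$, but not on $k$. Let $k$ be large, and write $n$, $b$, $M$ for $n_k$, $b_k$, $M_k$.

Let $m\in[M,2M]$ be a multiple of $qN$. By Proposition~\ref{propTrace}~(i), $\cZ_m(s_0)=1+o(1)$ as $k\to+\infty$. We discard two kinds of terms from this sum. By Proposition~\ref{propTrace}~(iii) and \eqref{eqLight}, the points whose orbit meets a light $n$-tile contribute
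\[
 O\bigl(me^{-(B-2)\nu n}\bigr)=O(e^{-\nu n}).
\]
Since $\phi\geq\epsilon/2$, the points of period less than $m$ contribute at most
\[
 e^{-s_0\epsilon m/4}\sum_{j\leq m/2}\cZ_j(s_0)=o(1).
\]
So the remaining terms add up to at least $1/2$.

Let $\mathcal F$ be the set of primitive orbits that avoid all light $n$-tiles and whose period is a multiple of $qN$ in $[M,2M]$. Summing over these periods $m$, we get
\[
 \sum_{\tau\in\mathcal F}e^{-s_0l(\tau)}\geq\sum_m\frac1{2m}\gtrsim1 .
\]
Every point of an orbit $\tau\in\mathcal F$ lies in a heavy $n$-tile. By \eqref{eqClose}, $l(\tau)$ is within $w\coloneqq2/(Mb)$ of the lattice $b^{-1}\Z$. Also $l(\tau)\asymp M$, so only $O(Mb)$ lattice points occur. For one of them, $t\asymp M$, the number of orbits in $\mathcal F$ with $\abs{l(\tau)-t}\leq w$ is therefore at least $ce^{s_0t}/(Mb)$.

Each of these orbits splits into $q$ primitive orbits of $f^q$, whose lengths with respect to $S_q\phi$ equal $l(\tau)$. The number $s_0$ is the same for $(f^q,S_q\phi)$ as for $(f,\phi)$. Writing $\pi_q\coloneqq\pi_{f^q,S_q\phi}$, we have
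\begin{align*}
 \pi_q(t+w)-\pi_q(t-2w)&\gtrsim\frac{e^{s_0t}}{Mb},\\
 \Li\bigl(e^{s_0(t+w)}\bigr)-\Li\bigl(e^{s_0(t-2w)}\bigr)&\lesssim\frac{we^{s_0t}}t\lesssim\frac{e^{s_0t}}{M^2b}.
\end{align*}
Hence, for large $k$, one of the two numbers $T\in\{t-2w,t+w\}$ satisfies
\[
 \bigl|\pi_q(T)-\Li(e^{s_0T})\bigr|\gtrsim\frac{e^{s_0T}}{Mb}\gtrsim e^{s_0T}\,T^{-1-\delta/2}.
\]
Since $T\to+\infty$ as $k\to+\infty$, the theorem follows. \qed

\end{document}
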